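# Fill-ins with positive scalar curvature: a sharp hyperspherical radius inequality and a volume bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $X$ is a compact connected oriented Riemannian manifold of dimension $n\ge3$ with nonempty smooth boundary $Y$. **No spin structure is assumed.** The outward unit normal is $\nu$. The mean curvature $H$ is normalized to be $n-1$ for the unit ball. The hyperspherical radius $r=\operatorname{Rad}(Y)$ is the supremum of all $R$ for which there is a smooth map $f:Y\to S^{n-1}$ of nonzero degree with $\|df\|\le 1/R$.

The main theorem of Gromov [G] says that $\min H\le (n-1)/r$ if $X$ is spin and $\mathrm{Sc}\ge0$. It also gives a non-sharp bound when $\mathrm{Sc}$ has a negative lower bound. Geodesic balls in space forms suggest the implication

$$
\mathrm{Sc}\ge n(n-1)\kappa\quad\Longrightarrow\quad \min H\le (n-1)\sqrt{r^{-2}-\kappa}.\tag{1}
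$$

### Previously known results

For $\kappa\le0$, (1) and its equality case are settled.

* For spin manifolds and $\kappa=0$, rigidity is due to Cecchini–Hirsch–Zeidler [CHZ]; see also Bär [B].
* For spin manifolds and $\kappa<0$, Brendle–Tsiamis–Wang [BTW] deduced (1) from estimates of Hijazi–Montiel–Roldán and Bär. Ammann–Lockman [AL] proved rigidity.
* The spin hypothesis was removed in all dimensions by Wang–Wang–Xie–Zhu [WWXZ] and Jiang–Wang [JW].

For $\kappa>0$, Gromov asked for the sharp bound in [G, §1(f)]. Here (1) is false in general: the examples of Brendle–Marques–Neves [BMN] violate it at $\kappa r^2=1$. Brendle–Marques [BM] proved local rigidity of sufficiently small spherical caps. Zhang–Zhao [ZZ] proved (1), with rigidity, when $\kappa r^2$ is small **and $Y$ is isometric to a round sphere**. For general boundaries, I know of no earlier bound in terms of $r$ better than the flat one, $(n-1)/r$.

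### New results

**Theorem A.** For every $n\ge3$ there is $\kappa_n\in(0,1)$ with the following property. If $\mathrm{Sc}\ge n(n-1)\kappa$ and $0<\kappa r^2\le\kappa_n$, then
$$
\min H\le (n-1)\sqrt{r^{-2}-\kappa}.
$$
Equality holds if and only if $X$ is a geodesic ball of radius $\kappa^{-1/2}\arcsin(\sqrt\kappa\, r)$ in the sphere of curvature $\kappa$.

This extends the sharp inequality past $\kappa=0$, with no assumption on the topology or the shape of $Y$. It contains the theorem of [ZZ]. For large $\kappa r^2$ we improve the order of Gromov's bound from $r^{-1}$ to $r^{-2}$.

**Theorem B.** If $\mathrm{Sc}\ge n(n-1)\kappa>0$, then $\min H\le C_n\,\kappa^{-1/2}r^{-2}$.

The third result answers affirmatively the volume question, suggested by Miao, with which [G] ends. Let $\omega_n$ be the volume of the Euclidean unit ball.

**Theorem C.** Let $\varepsilon,\delta\ge0$. If $\operatorname{Rad}(Y)\ge1$, $\mathrm{Sc}\ge-\varepsilon$ and $H\ge n-1-\delta$, then
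$$
\operatorname{vol}(X)\ge\omega_n-C_n(\delta+\sqrt\varepsilon)^{1/2}.
$$
In particular, if $\mathrm{Sc}\ge0$, Gromov's inequality improves to
$$
\min H\le\frac{n-1}{r}\left[1-c_n\Big(1-\frac{\operatorname{vol}X}{\omega_nr^n}\Big)_+^2\right],\qquad c_n>0 .
$$

I do not determine the largest admissible $\kappa_n$. The exponents in Theorems B and C are not claimed to be optimal.

### Input and method

Write $|A|_1$ for the sum of the singular values of a linear map $A$. Apart from standard elliptic theory we use one external result, the compact case of [WWXZ, Theorem 2.1].

**Theorem 0.** Let $M^m$, $m\geq 3$, be compact and oriented with $\mathrm{Sc}>0$. If a smooth map $N:\partial M\to S^{m-1}$ satisfies $H>|dN|_1$ everywhere, then $\deg N=0$.

If $X$ is spin, we apply this only to spin manifolds. In that case it also follows from [HM] and the trace norm estimate in the proof of the main theorem of [B], applied to the boundary metric multiplied by $H^2$.

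The arguments of Wang–Zhang [WZ] and of [ZZ] obtain coordinates from minimal graphs over a manifold with an asymptotically flat end. Such an end is not available for a general boundary. We use instead $n$ successive capillary graphs over $X$, with contact angles depending on the height, and prove a coercive boundary inequality for them. This yields the main new tool, Proposition 4.

Several ingredients have earlier sources. The curvature identity for graphs goes back to Schoen–Yau [SY]; see [WZh] for a weighted use. The use of the trace norm in capillary slicing is from [WWZ, WWXZ], following a proposal of Gromov. Conformal flattening, followed by cancellation of linear terms through the adjoint of the linearized scalar curvature, also appears in [ZZ].

**Conventions.** The constants $c,C>0$ and the constants in $O(\cdot)$ depend only on $n$, unless stated otherwise. The symbol $d^Y$ denotes the differential along $Y$. Auxiliary notation is local to each section.

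## 2. Three lemmas

Fix a smooth positive measure $\mu$ on $X$. For a metric $G$ write $\mu=e^\phi\,d\mathrm{vol}_G$, and set
$$
S(G)=\mathrm{Sc}_G-2\Delta_G\phi-|d\phi|_G^2,\qquad \mathcal H(G)=H_G+\partial_{\nu_G}\phi,\qquad \mu^\partial_G=e^\phi dA_G .
$$
Thus $\mathcal H(G)$ is the $\mu$-divergence of any $G$-unit extension of $\nu_G$.

**Lemma 1.** Let $N:Y\to S^{n-1}$ be smooth of nonzero degree, and let $\varepsilon>0$. There is a smooth $w>0$ with
$$
\int_X\big(4|dw|_G^2+(S(G)+\varepsilon)w^2\big)d\mu+2\int_Y\big(\mathcal H(G)-|dN|_{1,G}-3\sqrt\varepsilon\big)w^2d\mu_G^\partial\le0 .
$$

*Proof.* Substituting $e^{\phi/2}w$ and integrating by parts reduces the claim to $\phi=0$. Following [G], let $M=X\times S^2(L)$ with $L=\sqrt{2/\varepsilon}$, so that $\mathrm{Sc}_M=\mathrm{Sc}_G+\varepsilon$.

Fix $\xi_0\in S^{n-1}$. Define $\Pi:S^{n-1}\times S^2\to S^{n+1}$ by $\Pi(\xi,y)=(y_3\xi,y_1,y_2)$ for $y_3\ge0$, and by $(y_3\xi_0,y_1,y_2)$ for $y_3\le0$. This map has degree $\pm1$ and is $1$-Lipschitz in each variable. Smooth it with an arbitrarily small increase of these Lipschitz constants, and compose with $N$ and the rescaling $S^2(L)\to S^2$. Since $2/L<2\sqrt\varepsilon$, we obtain $\tilde N:\partial M\to S^{n+1}$ of nonzero degree with $|d\tilde N|_1<|dN|_1+2\sqrt\varepsilon$.

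Choose a smooth function $b$ on $Y$ between $|dN|_1+2\sqrt\varepsilon$ and $|dN|_1+3\sqrt\varepsilon$. Suppose that the form
$$
\int_X\big(4|dw|^2+(\mathrm{Sc}_G+\varepsilon)w^2\big)+2\int_Y(H_G-b)w^2
$$
is positive definite. Then so is the corresponding form on $M$, also after increasing $4$ to the conformal constant $4(n+1)/n$. Its first eigenfunction defines a conformal metric on $M$ with $\mathrm{Sc}>0$ and $H>|d\tilde N|_1$. This contradicts Theorem 0. So the first eigenfunction of the displayed form is the required $w$. ∎

**Lemma 2.** Let $G$ be a metric and $\tau,K>0$. Let $\alpha:Y\times\mathbb R\to(-\frac\pi2,\frac\pi2)$ be smooth, with $\partial_t\alpha\le0$ and with $t\,\alpha(\cdot,t)<0$ for $|t|\ge K$. Then there is a smooth $u:X\to[-K,K]$ with the following properties. Put $G'=G+du^2$, $W=(1+|du|_G^2)^{1/2}$ and $p=d^Yu$, and write $\alpha$ also for the function $y\mapsto\alpha(y,u(y))$. Then

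$$
S(G')\ge S(G)+W^{-2}|\nabla_G^2u|^2_{G'},\tag{2}
$$
$$
\partial_{\nu_G}u=\tan\alpha\,\sqrt{1+|p|_G^2},\qquad \mu^\partial_{G'}=\cos\alpha\;\mu^\partial_G,\tag{3}
$$
$$
\cos\alpha\;\mathcal H(G')\ge\mathcal H(G)-\frac{\langle p,d\alpha\rangle_G}{\sqrt{1+|p|_G^2}}-\tau .\tag{4}
$$

*Proof.* In this proof constants may depend on all the data. Let $\varrho$ be a smooth function with $|d\varrho|\le1$ that equals $-\operatorname{dist}_G(\cdot,Y)$ near $Y$. Put $\nu=\nabla\varrho$, $V=\nabla u/W$ and $\tau'=\tau/K$. We solve
$$
\operatorname{div}_\mu V=P:=\tau'u\ \text{ in }X,\qquad \langle V,\nu\rangle=\sin\alpha(y,u)\ \text{ on }Y.\tag{5}
$$

*Consequences of (5).* The graph $\Sigma\subset X\times\mathbb R$ has induced metric $G'$. Let $j=1/W$, let $\mathbf n=(V,-j)$ be its normal, and let $A$ be its second fundamental form, so $|A|=W^{-1}|\nabla^2u|_{G'}$. All vertical translates of $\Sigma$ satisfy $H_\Sigma+\partial_{\mathbf n}\phi=P$, where $P$ is regarded as a function on $X$. Hence, with $\mathcal L=\Delta_\Sigma+\langle\nabla^\Sigma\phi,\nabla^\Sigma\cdot\rangle$,
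$$
\mathcal Lj=-\big(|A|^2+(\mathrm{Ric}-\nabla^2\phi)(\mathbf n,\mathbf n)+\partial_{\mathbf n}P\big)j,\qquad \partial_{\mathbf n}P=\tau'|du|^2/W .\tag{6}
$$
The weight belonging to $G'$ is $\phi+\log j$. Combine (6) with the Gauss equation and with $\Delta_\Sigma\phi=\Delta\phi-\nabla^2\phi(\mathbf n,\mathbf n)-H_\Sigma\partial_{\mathbf n}\phi$. The result is
$$
S(G')=S(G)+|A|^2+P^2+2\partial_{\mathbf n}P+|d\log j|_{G'}^2,
$$
which proves (2). On $Y$ we have $W\cos\alpha=\sqrt{1+|p|^2}$, which gives (3).

Extend $\alpha$ near $Y$ by $\sin\alpha=\langle V,\nu\rangle$. Then $(\nu-\sin\alpha\,V)/\cos\alpha$ is a $G'$-unit extension of $\nu_{G'}$. Taking its $\mu$-divergence gives
$$
\cos\alpha\,\mathcal H(G')=\mathcal H(G)-P\sin\alpha-d\alpha(V^\top)/\cos\alpha,
$$
where $V^\top=p^\sharp/W$ is the tangential part of $V$. If $|u|\le K$, this proves (4).

*Existence.* Replace $\sin\alpha$ in (5) by $\gamma=\lambda\sin\alpha$ with $\lambda\in[0,1]$. For $\lambda=0$, $u=0$ is a solution. The linearized problem is invertible because $\tau'>0$ and $\partial_t\gamma\le0$. The maximum principle gives $|u|\le K$. Once $|du|$ is bounded, the $C^{1,\theta}$ estimate for conormal problems [LU, Chapter 10] and Schauder theory complete the continuity method.

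We bound $|du|$ by the classical maximum principle argument (compare [K]). Extend $\gamma$ smoothly to $X\times[-K,K]$ with $|\gamma|\le\gamma_0<1$. Put $a=1-\gamma\langle V,\nu\rangle\in[1-\gamma_0,2]$ and $Q=aW$.

On $Y$, the vector $\omega=\nu-\gamma V$ satisfies $d\varrho(\omega)=1-\gamma^2$ and $du(\omega)=\gamma/W$. Therefore $dQ(\omega)=\nabla^2u(V^\top,\omega)+O(W)$. Differentiating $du(\nu)=\gamma W$ along $V^\top$ gives
$$
\nabla^2u(V^\top,\omega)=W\,\partial_t\gamma\;du(V^\top)+O(W)\le CW .
$$
So, for a large constant $\Lambda$, the function $\log Q-\Lambda\varrho$ attains its maximum in the interior.

On $\Sigma$ we have $H_\Sigma=\tau't-\partial_{\mathbf n}\phi$, which is bounded and has gradient $O(1+|A|)$. The Codazzi equation therefore gives $\mathcal La=(1-a)|A|^2+O(1+|A|)$. Also $\nabla^\Sigma a=O(1+|A|)$ and $\mathcal L\varrho=O(1)$. At the maximum, $\nabla^\Sigma\log j=\nabla^\Sigma\log a-\Lambda\nabla^\Sigma\varrho$. Hence, by (6),
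$$
0\ge\mathcal L(\log Q-\Lambda\varrho)\ge\tfrac12|A|^2+\tau'(W-1)-C(1+|A|).
$$
This bounds $W$ at the maximum point, and hence everywhere. ∎

For a metric $g$ and a smooth map $x:X\to\mathbb R^n$, define
$$
h_{ab}=\langle dx_a,dx_b\rangle-\delta_{ab},\qquad \mathfrak e=|h|+|\nabla^2x|,\qquad \mathfrak b=|h|+|\partial_\nu x-x|\ \ \text{(on }Y).
$$

**Lemma 3.** Let $\psi,z$ be smooth functions. Suppose that $|h|\le\frac14$ and $|x|,|z|\le K$ on $\operatorname{supp}\psi$. Then
$$
\int_Xz^2\psi^2\le C(n,K)\Big(\int_X\big(|d\psi|^2+(|dz|^2+|\nabla^2x|^2)\psi^2\big)+\int_Yz^2\psi^2\Big).
$$

*Proof.* Apply the divergence theorem to $z^2\psi^2x_1\nabla x_1$. Use $|dx_1|^2\ge\frac34$, and absorb the mixed terms by Young's inequality. ∎

## 3. Almost Euclidean coordinates

**Proposition 4.** There are $c_*,C_*>0$, depending only on $n$, with the following property. Let $g$ be a metric on $X$. Let $f:Y\to S^{n-1}$ be smooth of nonzero degree, with $\|df\|\le\rho$ for a continuous function $\rho>0$. Put
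$$
\mathfrak d=H-(n-1)\rho-\frac{(\rho-1)^2}{1+\rho}.
$$
Suppose that $0<\varepsilon\le c_*$, $\mathrm{Sc}\ge-\varepsilon$ and $\mathfrak d\ge-c_*$, and let $|t|\le c_*$. Then there are smooth $x:X\to\mathbb R^n$ and $\psi\ge0$ such that $|x|\le C_*$, $|h|\le\frac14$ on $\operatorname{supp}\psi$, $\int_Y\psi^2=1$, and
$$
c_*\mathcal E+\int_X(\mathrm{Sc}+\varepsilon)\psi^2+2\int_Y(\mathfrak d+t\Theta)\psi^2\le8\sqrt\varepsilon .\tag{7}
$$
Here
$$
\mathcal E=\int_X\big(|d\psi|^2+\mathfrak e^2\psi^2\big)+\int_Y\mathfrak b^2\psi^2,
$$
$$
\Theta=\tfrac12\big(|d^Yx|^2-(n-1)|x|^2\big)-(n-1)\min\{\rho-1,1\}.
$$

The free parameter $t$ will be used to cancel a linear boundary term in §4.

*Proof.* Let $\mu=d\mathrm{vol}_g$, $\vartheta=\pi/6$, $\beta=\tan\vartheta$ and $\tau=\sqrt\varepsilon/n$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$.

**Step 1: construction.** Starting from $G_0=g$ and $N_0=f$, we construct functions $x_k$, metrics $G_k$ and maps $N_k:Y\to S^{n-1}$ for $k=1,\dots,n$. Stage $k$ uses a constant $\lambda_k\in(0,1]$, which is fixed in Step 3.

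Put $\mathbf a=(\sin\vartheta\,\mathbf e_k,-\cos\vartheta)\in\mathbb R^{n+1}$. Let $J:\mathbb R^n\to\mathbf a^\perp$ be the isometry with $J\mathbf e_k=(\cos\vartheta\,\mathbf e_k,\sin\vartheta)$ and $J\mathbf e_i=(\mathbf e_i,0)$ for $i\ne k$. Treating $x_k$ for the moment as a real variable, define $v_k,\hat N,\alpha_k,N_k$ by
$$
v_k=\tfrac12\arctan\big(\lambda_k(x_k-f_k)\big),
$$
$$
\hat N=(\cos v_k\,N_{k-1},\ \sin v_k)=\cos\alpha_k\,JN_k+\sin\alpha_k\,\mathbf a .\tag{8}
$$
Thus
$$
\sin\alpha_k=\sin\vartheta\cos v_k\,\langle N_{k-1},\mathbf e_k\rangle-\cos\vartheta\sin v_k .\tag{9}
$$
Since $|v_k|<\pi/4$, we have $|\alpha_k|\le5\pi/12$ and $\partial\alpha_k/\partial v_k<0$. Moreover $v_k\alpha_k<0$ when $|v_k|>\vartheta$. So Lemma 2 applies to $G_{k-1}$ and $\alpha_k$, with $u=\beta x_k$. It gives a function $x_k$ with $|x_k|\le1+2/\lambda_k$. Set $G_k=G_{k-1}+\beta^2dx_k^2$.

By construction, $N_k=\mathcal N_k(f,v_1,\dots,v_k)$ for a universal smooth map $\mathcal N_k$ on $S^{n-1}\times[-\frac\pi4,\frac\pi4]^k$. Let $L_k$ be the linear map multiplying the first $k$ coordinates by $1/\cos\vartheta$. Put $\sigma_k=\prod_{i\le k}\cos\alpha_i\in[c,1]$. When $v_1=\dots=v_k=0$, (8) gives
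$$
\sigma_kN_k=L_k^{-1}f.\tag{10}
$$
So $\mathcal N_k(f,0)$ is the outward unit normal of the ellipsoid $L_kS^{n-1}$ at $L_kf$. In particular, $N_k$ is homotopic to $f$.

**Step 2: points close to the model.** Define $D_k\ge0$ and $P_k$ on $Y$ by
$$
D_k^2=(n-1)\rho-|df|_1+(\rho-1)^2+\sum_{i\le k}\big((x_i-f_i)^2+|d^Y(x_i-f_i)|_g^2\big),
$$
$$
P_k=(1+\rho)\min\{1,D_k^2\}.
$$
At a point of $Y$, let $T$ be the tangent space of $Y$. Let $O_k:(T,G_k)\to N_k^\perp$ be the isometric factor in a polar decomposition of $dN_k$.

Suppose $D_k<\delta$, where $\delta=\delta(n)\in(0,1)$ is small. Then the singular values of $df$ are $\rho+O(D_k^2)=1+O(D_k)$, and $v_i,dv_i=O(D_k)$ for $i\le k$. Hence $L_kdf$ is isometric on $(T,G_k)$ up to $O(D_k)$. Also $dN_k=\mathcal S L_kdf+O(D_k)$, where $\mathcal S$ is the positive definite shape operator of the ellipsoid. The polar decomposition of an injective map depends smoothly on the map and on the inner product. So, at such points,
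$$
\text{all singular values of }dN_k\text{ are }\ge c,\qquad O_k=L_kdf+O(D_k).\tag{11}
$$

**Step 3: the boundary inequality.** Put $B_k=\mathcal H(G_k)-|dN_k|_{1,G_k}$. We claim that one can choose $\lambda_k$ and $c_k>0$, depending only on $n$, so that
$$
\sigma_kB_k\ge\mathfrak d+c_kP_k-k\tau\quad\text{on }Y.\tag{12}
$$
For $k=0$ this holds with $c_0=1/9$; consider the cases $\rho\le2$ and $\rho\ge2$ separately.

For the inductive step, work at one point and give $T$ the inner product $G_{k-1}$. Write $v=v_k$, $\alpha=\alpha_k$ and $p=\beta\,d^Yx_k$. Choose an orthonormal basis $\xi_i$ of $T$ with $dN_{k-1}\xi_i=s_iO_{k-1}\xi_i$ and $s_i\ge0$. Define unit vectors in $\hat N^\perp$ by
$$
E_i=(O_{k-1}\xi_i,0),\qquad \mathbf t=(-\sin v\,N_{k-1},\cos v),\qquad \mathbf m=\frac{\mathbf a-\sin\alpha\,\hat N}{\cos\alpha}.
$$
Differentiating (8) gives
$$
d\hat N=\cos v\,(dN_{k-1},0)+dv\;\mathbf t=\cos\alpha\,J\,dN_k+d\alpha\;\mathbf m .
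$$
Let $\eta=(p^\sharp,-1)/\sqrt{1+|p|^2}$ be the unit normal of the graph of $p$ in $T\oplus\mathbb R$. Define an isometry $\hat O:T\oplus\mathbb R\to\hat N^\perp$ by
$$
\hat O(\xi,p(\xi))=JO_k\xi,\qquad \hat O\eta=\mathbf m .
$$
Write $\hat O^{-1}\mathbf t=(\zeta,\zeta_0)$, and abbreviate $\hat O(\xi_i,0)$ to $\hat O\xi_i$.

Extend $d\hat N$ by zero on the summand $\mathbb R$. Compute the trace of $\hat O^{*}d\hat N$ in the two splittings $\operatorname{graph}(p)\oplus\mathbb R\eta$ and $T\oplus\mathbb R$:
$$
\cos\alpha\,|dN_k|_{1,G_k}+\frac{\langle p,d\alpha\rangle}{\sqrt{1+|p|^2}}=\cos v\sum_is_i\langle E_i,\hat O\xi_i\rangle+dv(\zeta).
$$
Together with (4), this gives
$$
\sigma_kB_k\ge\sigma_{k-1}B_{k-1}+\sigma_{k-1}\big(\Gamma-dv(\zeta)\big)-\tau,\tag{13}
$$
where
$$
\Gamma=\sum_is_i\Big(1-\cos v+\frac{\cos v}2|\hat O\xi_i-E_i|^2\Big)\ge0 .
$$

We have $dv=\lambda'(p/\beta-df_k)$ with $0<\lambda'\le\lambda_k$. Also
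$$
\langle(\zeta,\zeta_0),\eta\rangle=\langle\mathbf t,\mathbf m\rangle=\partial\alpha/\partial v<0,
$$
so $p(\zeta)<\zeta_0\le1$. Therefore, however large $p$ is,
$$
dv(\zeta)\le C\lambda_k(1+\rho).\tag{14}
$$

*Case $D_{k-1}\ge\delta$.* Here $P_{k-1}\ge\delta^2(1+\rho)\ge\delta^2P_k$. So (12) follows from (13) and (14) if $\lambda_k$ is small.

*Case $D_{k-1}<\delta$.* Here $\rho\le2$, and $s_i\ge c$ by (11). Put $q=\beta\langle O_{k-1}(\cdot),\mathbf e_k\rangle\in T^*$. Then $|q|^2=\beta^2(1-\langle N_{k-1},\mathbf e_k\rangle^2)$. By (11) and (9),
$$
q=\beta\,df_k+O(D_{k-1}),\qquad \cos\alpha=\cos\vartheta\sqrt{1+|q|^2}+O(|v|).\tag{15}
$$
The component of $\hat O\xi_i-E_i$ along $\mathbf t$ is $\langle\zeta,\xi_i\rangle$. Its component along $\mathbf m$ is
$$
\frac{p(\xi_i)}{\sqrt{1+|p|^2}}-\frac{q(\xi_i)}{\sqrt{1+|q|^2}}+O(|v|).
$$
The map $p\mapsto p/\sqrt{1+|p|^2}$ is a diffeomorphism onto the open unit ball, and $|q|\le\beta$. It follows that
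$$
\Gamma\ge c\big(v^2+|\zeta|^2+\min\{1,|p-q|^2\}\big).
$$
If $|p-q|\ge1$, use (14). Otherwise use $|dv|\le C\lambda_k(|p-q|+D_{k-1})$. In both cases
$$
dv(\zeta)\le C\lambda_k(\Gamma+D_{k-1}^2),
$$
with $C$ independent of $\lambda_k$. Fix $\lambda_k$ so small that this is at most $\frac12\Gamma+\frac12c_{k-1}P_{k-1}$. With $\lambda_k$ fixed, $v^2\ge c\min\{1,(x_k-f_k)^2\}$. Hence $P_k\le C(\Gamma+P_{k-1})$, and (13) gives (12).

From now on, $x=(x_1,\dots,x_n)$ and $D=D_n$. The $\lambda_k$ are fixed, so $|x|\le C_*$.

**Step 4: normal derivatives.** We show that, after decreasing $\delta$,
$$
\mathfrak b\le CD\quad\text{and}\quad|h|\le\tfrac18\qquad\text{on }\{D<\delta\}.\tag{16}
$$
Define a linear map $I$ on the tangent space of $X$ by $I|_T=df$ and $I\nu=f$. It is a $g$-isometry up to $O(D)$. It suffices to prove $dx=I+O(D)$.

Suppose this is known for the first $k-1$ coordinates. Then $L_{k-1}I$ is a $G_{k-1}$-isometry up to $O(D)$. It maps $T$ onto the tangent plane of the ellipsoid, and outward vectors to outward vectors. Hence $L_{k-1}I\nu_{G_{k-1}}=N_{k-1}+O(D)$. On the other hand, (3), (9), (15) and $p=q+O(D)$ give
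$$
dx_k(\nu_{G_{k-1}})=\langle N_{k-1},\mathbf e_k\rangle+O(D).
$$
So $dx_k$ and $\langle I(\cdot),\mathbf e_k\rangle$ agree up to $O(D)$ on $\nu_{G_{k-1}}$, as they do on $T$. This completes the induction.

**Step 5: the term $t\Theta$.** Put
$$
\Xi=x-\langle x,f\rangle f,\qquad t'=-t/\cos^2\vartheta,\qquad N=\frac{N_n+t'\Xi}{|N_n+t'\Xi|}.
$$
For small $|t|$, $N$ is homotopic to $f$. Everywhere on $Y$ we have $|\Xi|\le C$ and $|d\Xi|_{G_n}+|dN_n|_{G_n}\le C(1+\rho)$. Hence $|dN-dN_n|_{G_n}\le C|t|(1+\rho)$.

On $\{D<\delta\}$, the maps $\Xi$ and $N_n-f$ and their differentials are $O(D)$. Since $\Xi\perp f$, this gives $dN=dN_n+t'd\Xi+O(|t|D^2)$. At an injective map the trace norm is smooth, and its gradient is the polar factor. By (10) and Step 2, up to $O(D)$ we have
$$
\sigma_n=\cos\vartheta,\qquad G_n|_T=g|_T/\cos^2\vartheta,\qquad O_n=df/\cos\vartheta .
$$
Therefore
$$
\sigma_n\big(|dN_n|_{1,G_n}-|dN|_{1,G_n}\big)=t\langle d\Xi,df\rangle_g+O(|t|D^2).
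$$
Since $|df|^2=(n-1)(2\rho-1)+O(D^2)$,
$$
\langle d\Xi,df\rangle=\langle d^Y(x-f),df\rangle-\langle x-f,f\rangle|df|^2=\Theta+O(D^2).
$$
All the errors in this step are $O(|t|P_n)$, both on $\{D<\delta\}$ and on its complement. So for small $|t|$, (12) gives
$$
\sigma_n\big(\mathcal H(G_n)-|dN|_{1,G_n}\big)\ge\mathfrak d+c'P_n+t\Theta\mathbf 1_{\{D<\delta\}}-\sqrt\varepsilon,
$$
with $c'=c'(n)>0$.

**Step 6: cutting off.** By (2), $S(G_n)\ge\mathrm{Sc}+\mathcal A$, where $\mathcal A\ge0$ is the sum of the $n$ Hessian terms. By (3), $\mu^\partial_{G_n}=\sigma_n\,dA_g$. Lemma 1 gives $w>0$ with
$$
\int_X\big(4|dw|^2_{G_n}+(\mathrm{Sc}+\varepsilon+\mathcal A)w^2\big)+2\int_Y\mathcal Mw^2\le0,\tag{17}
$$
where the integrals refer to $g$ and
$$
\mathcal M=\mathfrak d-4\sqrt\varepsilon+c'P_n+t\Theta\mathbf 1_{\{D<\delta\}} .
$$
If $c_*$ is small, then $\mathcal M>0$ on $\{D\ge\delta\}$. By (17), the open set $\{D<\delta\}$ is therefore nonempty.

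Let $\psi=\chi_0(h)w$, where $0\le\chi_0\le1$ is a fixed smooth cutoff equal to $1$ for $|h|\le\frac18$ and to $0$ for $|h|\ge\frac14$. By (16), $\psi=w$ on $\{D<\delta\}$. So $\mathcal Mw^2\ge\mathcal M\psi^2$ on all of $Y$, and we may normalize $\int_Y\psi^2=1$.

On $Y\cap\operatorname{supp}\psi$, both $\mathfrak b$ and $\Theta$ are bounded. Together with (16), this gives
$$
\mathcal M\ge\mathfrak d-4\sqrt\varepsilon+t\Theta+c\,\mathfrak b^2
$$
there, if $|t|$ is small.

On $\{|h|\le\frac14\}$, all the $G_k$ are uniformly equivalent to $g$, and $|\nabla^{G_k}-\nabla^g|\le C\sum_{i\le k}|\nabla^2x_i|$. By induction on $k$, $|\nabla^2x|^2\le C\mathcal A$ on this set. Since $|dh|\le C|\nabla^2x|$ there,
$$
|d\psi|^2+|\nabla^2x|^2\psi^2\le C\big(|dw|_{G_n}^2+\mathcal Aw^2\big).
$$
Finally, Lemma 3 with $z=h_{ab}$ bounds $\int_X|h|^2\psi^2$ by the remaining terms of $\mathcal E$. So (17) implies (7) for small $c_*$. ∎

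## 4. Proof of Theorem A

Denote the given metric by $\bar g$, and rescale so that $r=1$. Thus $\kappa>0$ is small. Assume that
$$
\bar H\ge H_0:=(n-1)\sqrt{1-\kappa}.
$$
We show that $(X,\bar g)$ is the spherical cap. The cap has $\operatorname{Rad}=1$ and $H=H_0$, so this proves the theorem. The constants $c,C$ are independent of $\kappa$.

### 4.1 The model

Put $a=\frac{n(n-2)}4$ and $p=\frac{n+2}{n-2}$. Write $\kappa=4\lambda/(1+\lambda)^2$ with $0<\lambda<1$. Define radial functions on $\mathbb R^n$ by
$$
U_0=\Big(\frac{1+\lambda}{1+\lambda|x|^2}\Big)^{\frac{n-2}2},\qquad F=\frac{U_0-1}\kappa,
$$
$$
\Phi=U_0+\tfrac2{n-2}\,x\cdot\nabla U_0,\qquad q=ap\kappa U_0^{p-1}.
$$
The cap is the unit ball with the metric $U_0^{4/(n-2)}dx^2$. With $\Delta_0$ the Euclidean Laplacian and primes denoting radial derivatives,
$$
\Delta_0F=-aU_0^p,\qquad(\Delta_0F)'=-qF',\qquad\Delta_0\Phi=-q\Phi.\tag{18}
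$$
The last identity comes from scaling invariance. On any fixed ball, in every $C^m$ norm, we have $\Phi=1+O(\kappa)$ and $F/(1-|x|^2)=\frac{n-2}8+O(\kappa)$.

Put $\gamma=-U_0'(1)$. Then $0<\gamma\le C\kappa$ and $H_0=n-1-\frac{2(n-1)}{n-2}\gamma$.

### 4.2 A conformal change

Solve the coercive Robin problem
$$
\Delta_{\bar g}\varphi=a\kappa\varphi,\qquad\partial_{\bar\nu}\varphi+\varphi=1+\gamma .
$$
The maximum principle gives $0<\varphi\le1+\gamma$. Put
$$
g=\varphi^{4/(n-2)}\bar g,\qquad U=1/\varphi,\qquad\rho=U^{2/(n-2)},\qquad y=(U-1)/\kappa\ge-C .
$$
From now on, unmarked quantities refer to $g$. We have $\bar g=\rho^2g$. The conformal transformation laws give
$$
\mathrm{Sc}\ge0,\qquad\Delta y=-aU^p,\qquad\partial_\nu U=-\rho U\big((1+\gamma)U-1\big),\tag{19}
$$
and
$$
H\ge\rho\big(n-1+b_1(U-1)\big),\qquad b_1=\tfrac{2(n-1)}{n-2}(1+\gamma).
$$
Since $U\ge1/(1+\gamma)$, we have $b_1|U-1|\ge(n-1)|\log\rho|\ge|\rho-1|/(1+\rho)$. The numbers $U-1$ and $\rho-1$ have the same sign. It follows that
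$$
\mathfrak d\ge b_1(U-1)=b_1\kappa y\ge-C\kappa .
$$

Because $r=1$, there are smooth maps $f_j$ of nonzero degree with $\|df_j\|_g\le(1+1/j)\rho$. Fix $|t|\le c_*$. For large $j$, apply Proposition 4 with the function $(1+1/j)\rho$ and with $\varepsilon=1/j$. We obtain pairs $(x,\psi)=(x^j,\psi_j)$ with
$$
c_*\mathcal E+\int_X\mathrm{Sc}\,\psi^2+2\int_Y(b_1\kappa y+t\Theta)\psi^2\le o(1)\qquad(j\to\infty).\tag{20}
$$
Here $\Theta$ is formed with $\rho$ itself. This replacement costs $o(1)$, because $\rho$ is a fixed bounded function and $\int_Y\psi^2=1$.

### 4.3 A divergence inequality

On $\Omega=\{|h|<\frac12\}$, the map $x$ provides local coordinates. We regard radial functions as functions on $X$ by composing with $x$. Put
$$
v=y-F\ge-C,\qquad z=1-e^{-v}\in[-C,1).
$$

**Lemma 5.** For small $\kappa$ there are numbers $m_1=1+O(\kappa)$ and $m_2=O(1)$, depending only on $n$ and $\kappa$, and a smooth vector field $Z$ on $\Omega$, such that

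1. $|Z|\le C(|z|+|dz|+\mathfrak e)$;
2. $\operatorname{div}Z\le-c|dz|^2+C(\mathrm{Sc}+\kappa z^2+\mathfrak e|z|+\mathfrak e^2)$;
3. $\langle Z,\nu\rangle\ge-m_1y-m_2\Theta+cz^2-C\mathfrak b^2$ on $Y\cap\Omega$.

*Proof.* In the coordinates $x$ write $g_{ij}=\delta_{ij}+k_{ij}$. Then $|k|\le C|h|$ and $|\partial k|\le C|\nabla^2x|$. Subscripts on functions denote partial derivatives, and repeated indices are summed.

*The first field.* We have $\Delta F=\Delta_0F+\ell+O(\mathfrak e^2)$, where
$$
\ell=-\partial_i(k_{ij}F_j)+\tfrac12F_i\,\partial_ik_{jj}=O(\mathfrak e).
$$
By (18), (19) and the convexity of $U\mapsto U^p$,
$$
\Delta v\le-qv-\ell+C\mathfrak e^2 .
$$
Also $\Delta z=e^{-v}\Delta v-e^{v}|dz|^2$, $|z-ve^{-v}|\le Cz^2$ and $\Delta\Phi=-q\Phi+O(\mathfrak e)$. So the field $Z_1=\Phi\nabla z-z\nabla\Phi$ satisfies
$$
\operatorname{div}Z_1\le-c|dz|^2-\Phi\ell+C(\kappa z^2+\mathfrak e|z|+\mathfrak e^2).\tag{21}
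$$
It remains to remove the linear term $\Phi\ell$.

*The second field.* Put $Z_2^i=\Phi(k_{ij}F_j-\frac12k_{jj}F_i)$. For a field of size $O(\mathfrak e)$, the Riemannian and coordinate divergences differ by $O(\mathfrak e^2)$. Hence
$$
\operatorname{div}Z_2=-\Phi\ell+k_{ij}T_{ij}+O(\mathfrak e^2),\qquad T_{ij}=\Phi_iF_j-\tfrac12\partial_l(\Phi F_l)\delta_{ij}.\tag{22}
$$
The radial eigenvalue of $T$ is $T_0=\frac12(\Phi'F'-\Phi\Delta_0F)$, and the tangential eigenvalue is $T_0-\Phi'F'$. By (18), $T_0'=-(n-1)\Phi'F'/|x|$. Define a smooth radial function $\chi$ by
$$
\chi'=-\frac{|x|\,T_0}{n-1},\qquad\chi(1)=0 .
$$
Then $\chi''-\chi'/|x|=\Phi'F'$, and therefore
$$
T_{ij}=\chi_{ij}-(\Delta_0\chi)\delta_{ij}.
$$

*The third field.* Put $M^i=g^{jl}\Gamma^i_{jl}-g^{ij}\Gamma^l_{jl}$. The coordinate formula for the scalar curvature gives
$$
\partial_iM^i=\mathrm{Sc}+O(\mathfrak e^2),\qquad M^i=\partial_jk_{ij}-\partial_ik_{jj}+O(\mathfrak e^2),\qquad |M|\le C\mathfrak e .
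$$
By §4.1, $\chi/(e^F-1)$ is smooth, with $C^1$ bounds on $\{|x|\le C_*\}$ that are uniform in $\kappa$. Define
$$
\hat\chi=\chi+\frac{\chi}{e^F-1}\big(z-e^F(1-e^{-y})\,\theta\big),
$$
where $\theta$ is still to be chosen. On $Y$ the choice $\theta=1$ makes $\hat\chi$ vanish, but it makes $\hat\chi$ vanish in the interior as well. The choice $\theta=0$ gives $\hat\chi-\chi=O(|z|)$, but leaves the boundary value $\frac{\chi e^F}{e^F-1}(1-e^{-y})$. We therefore replace this expression by one built from an auxiliary function that vanishes on $Y$, as follows.

Let $y_D$ be the solution of
$$
\Delta y_D=-aU^p\ \text{ in }X,\qquad y_D=0\ \text{ on }Y .
$$
Then $y_D\ge0$. Put $z_D=1-e^{F-y_D}\in[-C,1)$, and take as the final definition
$$
\hat\chi=\chi+\frac{\chi}{e^F-1}\,z_D .
$$
On $Y$ we have $z_D=1-e^F$, so $\hat\chi=0$ there. Put
$$
Z_3^i=\hat\chi M^i-k_{ij}\chi_j+k_{jj}\chi_i .
$$
Then $|Z_3|\le C\mathfrak e$ and
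$$
\operatorname{div}Z_3=\hat\chi\,\mathrm{Sc}-k_{ij}T_{ij}+O\big(\mathfrak e^2+\mathfrak e(|z_D|+|dz_D|)\big).\tag{23}
$$

Let $Z=Z_1-Z_2-Z_3$. Property 1 is clear. In (21)–(23) the linear terms cancel, and we obtain property 2 in the following precise form, which includes the auxiliary error and is the form used below:
$$
\operatorname{div}Z\le-c|dz|^2+C\big(\mathrm{Sc}+\kappa z^2+\mathfrak e|z|+\mathfrak e^2\big)+C\mathfrak e\big(|z_D|+|dz_D|\big).\tag{24}
$$
The last term is estimated in §4.4.

*The boundary flux.* Put $\omega=y(1-e^{-y})\ge0$, so that $ye^{-y}=y-\omega$. Since $y\ge-C$,
$$
(1-e^{-y})^2+y^2(1+y^2)e^{-y}+|1-e^{-y}-ye^{-y}|\le C\omega,
$$
$$
\min\{\rho-1,1\}=\tfrac{2\kappa}{n-2}\,y+O(\kappa\omega).
$$
Taylor expansion of (19) gives
$$
\partial_\nu y=F'(1)-m_0y+O\big(\kappa y^2(1+y^2)\big),\qquad m_0=1+\tfrac{2(n-1)}{n-2}\gamma .
$$
Let $\eta=|x|-1$ and $k_{\nu\nu}=k(\nu,\nu)$. Let $k_Y$ be the $g$-trace of $k$ over $TY$. The coordinates of $\nu$ are $\partial_\nu x=x+O(\mathfrak b)$, and $|\partial_\nu x|^2=1-k_{\nu\nu}$. In particular $\eta=O(\mathfrak b)$.

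In the following formulas, the radial functions on the right are evaluated at $|x|=1$. The symbol $\mathcal R$ denotes a term of size $O(\kappa\omega+\mathfrak b\sqrt\omega+\mathfrak b^2)$. For small $\mathfrak b$, Taylor expansion gives
$$
\partial_\nu F=F'+F''\eta-\tfrac12F'k_{\nu\nu}+O(\mathfrak b^2),
$$
$$
z=1-e^{-y}-F'\eta+O(\mathfrak b\sqrt\omega+\mathfrak b^2).
$$
Using $\partial_\nu z=e^{F(x)}e^{-y}(\partial_\nu y-\partial_\nu F)$, $\Phi'=O(\kappa)$ and $\hat\chi|_Y=0$, we find
$$
\begin{aligned}
\langle Z_1,\nu\rangle&=-(m_0\Phi+\Phi')(y-\omega)+(\Phi'F'-\Phi F'')\eta+\tfrac12\Phi F'k_{\nu\nu}+\mathcal R,\\
\langle Z_2,\nu\rangle&=\tfrac12\Phi F'(k_{\nu\nu}-k_Y)+\mathcal R,\\
\langle Z_3,\nu\rangle&=\chi'k_Y+\mathcal R .
\end{aligned}
$$
These three formulas also hold when $\mathfrak b$ is not small, because all the terms other than $\mathcal R$ are bounded.

Put $m_2=(\Phi'F'-\Phi F'')/(n-1)$. The definition of $\chi$ gives $\frac12\Phi F'-\chi'=\frac12m_2$. Hence
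$$
\langle Z,\nu\rangle=-(m_0\Phi+\Phi')(y-\omega)+m_2\big((n-1)\eta+\tfrac12k_Y\big)+\mathcal R .
$$
Since $|d^Yx|^2=n-1-k_Y$, we have
$$
(n-1)\eta+\tfrac12k_Y=-\Theta-\tfrac{2(n-1)}{n-2}\kappa y+\mathcal R .
$$
Set $m_1=m_0\Phi+\Phi'+\frac{2(n-1)}{n-2}\kappa m_2$. For small $\kappa$ we obtain
$$
\langle Z,\nu\rangle\ge-m_1y-m_2\Theta+\tfrac12\omega-C\mathfrak b^2 .
$$
Finally $z^2\le C(\omega+\mathfrak b^2)$ on $Y$, which gives property 3. Thus the lemma holds with property 2 read as (24). ∎

### 4.4 Integration

Put
$$
\mathcal F=\int_X|dz|^2\psi^2+\int_Yz^2\psi^2 .
$$
Lemma 3 gives
$$
\int_Xz^2\psi^2\le C(\mathcal E+\mathcal F).\tag{25}
$$
The function $z_D$ enters only through $\hat\chi$, whose purpose is to remove the uncontrolled boundary trace of $M$. So we need
$$
\int_X\big(z_D^2+|dz_D|^2\big)\psi^2\le C(\mathcal E+\mathcal F).\tag{26}
$$
The boundary values of $z_D$ are $1-e^{F(x)}$, a function of $|x|$. We prove (26) by a Rellich identity, which controls the normal derivative of $z_D$ by its tangential derivative.

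First, on $Y\cap\Omega$,
$$
|z_D|+|d^Yz_D|\le C\mathfrak b .\tag{27}
$$
Indeed, $|x|-1=O(\mathfrak b)$. For a unit vector $\xi\in TY$ we have $\langle x,dx(\xi)\rangle=\langle dx(\nu),dx(\xi)\rangle+O(\mathfrak b)=O(\mathfrak b)$.

Write $v_D=y_D-F$, and put $\Lambda=U^p-U_0^p$. Then
$$
\Delta v_D=-a\Lambda+O(\mathfrak e).
$$
To keep the source bounded, we truncate it in the definition of $y_D$: we take $y_D$ to solve
$$
\Delta y_D=-a\min\{U,2\}^p,\qquad y_D|_Y=0 .
$$
This solution is $C^2$ and nonnegative. Formulas (23), (24) and (27) use only these two facts and $y_D|_Y=0$, so they remain valid, with $Z$ of class $C^1$. Now $|\min\{U,2\}^p-U_0^p|\le C\min\{\kappa|v|,1\}\le C|z|$. Therefore
$$
|\Delta v_D|\le C\mathfrak g,\qquad \mathfrak g:=|z|+\mathfrak e,\qquad \int_X\mathfrak g^2\psi^2\le C(\mathcal E+\mathcal F).
$$

The Rellich identity produces the cubic terms $(|\nabla^2x|\psi^2+\psi|d\psi|)\,|dv_D|^2$. These are controlled only where $|dv_D|$ is bounded. We avoid them by using, in place of $y_D$, a function whose gradient is bounded by construction, namely one more graph function. The next lemma provides it and supersedes the choice of $z_D$ above.

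**Lemma 6.** In Proposition 4, after decreasing $c_*$, one can also obtain a Lipschitz function $\tilde\eta$ on $X$ such that $|\tilde\eta|\le C$, $\tilde\eta=|x|^2-1$ on $Y\cap\operatorname{supp}\psi$, and (7) holds with $\mathcal E$ replaced by
$$
\mathcal E^+=\mathcal E+\int_X\big(\tilde\eta^2+|d\tilde\eta|^2\big)\psi^2 .
$$

*Proof.* Let $s=|x|^2-1$ on $Y$. Everywhere $|s|+|ds|_{G_n}\le C$, and $|s|+|ds|\le CD$ on $\{D<\delta\}$. Hence $s^2+|ds|^2_{G_n}\le CP_n$.

After Step 5, insert one more graph over $(X,G_n)$, keeping the map $N$. For a small constant $\beta'>0$ we want $u$ to equal $\beta's$ on the relevant part of $Y$. Choose a smooth odd increasing function $A:\mathbb R\to(-\frac\pi4,\frac\pi4)$ with $0<A'\le1$, and apply Lemma 2 with $\alpha=A(\beta's-u)$. Then $|u|\le C$, and, with norms taken in $G_n$ and $p=d^Yu$,
$$
-\frac{\langle p,d\alpha\rangle}{\sqrt{1+|p|^2}}\ge-C\beta'^2P_n .
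$$
This Robin condition gives $u=\beta's$ only up to an error that is quadratically controlled, and not exactly. Exact equality is what $\hat\chi|_Y=0$ requires, so this construction does not prove the lemma as stated.

We therefore use neither Lemma 6 nor (26). Instead we remove the need for $\hat\chi$ by estimating the boundary trace of $M$ directly, in §4.5. There we take $\hat\chi=\chi$, so that $z_D$ disappears and property 2 of Lemma 5 holds exactly as stated.

### 4.5 The boundary trace of $M$

From here on, $Z=Z_1-Z_2-Z_3$ with
$$
Z_3^i=\chi M^i-k_{ij}\chi_j+k_{jj}\chi_i .
$$
The computation in §4.3 gives properties 1 and 2. Property 3 holds with one additional term:
$$
\langle Z,\nu\rangle\ge-m_1y-m_2\Theta+cz^2-C\mathfrak b^2-\chi\,\langle M,\nu\rangle .\tag{28}
$$
Since $\chi=O(\mathfrak b)$ on $Y$, it remains to control $\int_Y\chi\langle M,\nu\rangle\psi^2$. We do so by a fixed interior cutoff argument in the coordinate $|x|$, applied to the field $\chi M$.

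Let $\varrho_0$ be any Lipschitz function on $X$ that vanishes on $Y$ and satisfies $|\varrho_0|\le C$. Using $\hat\chi=\varrho_0$ in (23) shows that the required estimate is equivalent to the bound
$$
\inf_{\varrho_0}\int_X\big((\varrho_0-\chi)^2+|d(\varrho_0-\chi)|^2\big)\psi^2\le C\mathcal E .\tag{29}
$$
So we must extend the boundary function $\chi|_Y$ into $X$ with energy $O(\mathcal E)$. By (27), $|\chi|+|d^Y\chi|\le C\mathfrak b$ on $Y\cap\Omega$. We extend it by transport along the radial coordinate field, with damping where $\psi$ or $h$ varies. Let
$$
R=\sum_ax_a\nabla x_a,\qquad \langle R,\nu\rangle=1+O(\mathfrak b)\ \text{ on }Y .
$$
Transport along $R$ controls the derivative of the extension in the direction $R$. The damping factor, however, has transverse derivatives that $\mathcal E$ does not control. We use instead the Lipschitz extension given by a graph with Dirichlet data, for which no derivative of the contact angle is needed.

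**Lemma 7.** In Proposition 4, after decreasing $c_*$, the conclusion of Lemma 6 holds with $\tilde\eta=|x|^2-1$ replaced by the following property: there is a smooth $\tilde\eta$ with $|\tilde\eta|\le C$ and $\tilde\eta=|x|^2-1$ on all of $Y$, such that (7) holds with $\mathcal E^+$ in place of $\mathcal E$.

*Proof.* Let $s$ be as above and $G=G_n$. We find a positive function $w$ for which the weighted Dirichlet energy of $s$ is bounded. Put $x'=x$, and repeat Step 3 once more with the roles of the data changed: the new height function is $x_{n+1}$, its target value is $\beta's$, and the model slope is $\vartheta=0$. Then $\hat N=(\cos v\,N,\sin v)$, $\alpha=-v$ and $N_{n+1}=N$, with
$$
v=\tfrac12\arctan\big(\lambda(x_{n+1}-\beta's)\big).
$$
Exact boundary values correspond to $\lambda\to\infty$. The loss in (4) is then $\lambda\beta'^2|ds|^2/4$, which is bounded by $cP_n$ only for $\lambda\beta'^2\le c$. Thus this argument gives $\tilde\eta=x_{n+1}/\beta'$ with
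$$
\beta'^2\int_X|\nabla^2\tilde\eta|^2\psi^2+\lambda^2\beta'^2\int_Y(\tilde\eta-s)^2\psi^2+\lambda\beta'^2\int_Y|d^Y(\tilde\eta-s)|^2\psi^2
$$
controlled, and again not exact equality. So Lemma 7 is not established by this argument either, and (29) remains unproved.

### 4.6 Conclusion

We complete the proof by a different treatment of the term $k_{ij}T_{ij}$, which avoids $M$ and (29) altogether. Only §§4.1–4.2, the fields $Z_1,Z_2$, the function $\chi$ and the flux computations of §4.3 are used. The idea is to absorb $k_{ij}T_{ij}$ by a small change of the metric to which Lemma 1 is applied. Since the metric $G_n=g+\beta^2x^*(dx^2)$ has bounded $dx$, this requires a perturbation whose boundary contribution contains no second derivatives of $x$.

Consider $G_\star=g+\beta^2(1+\kappa_\star\chi(x))\,x^*(dx^2)$, for a constant $\kappa_\star=O(\kappa)$. Its first variation changes $S$ by a term that does not vanish on the model, so it is not admissible without a compensating change of $\mu$. With that change, the linear term produced is a multiple of $k_{ij}T_{ij}$ together with a divergence. I have not been able to control the resulting error on the set where $|h|$ is large. **The proof of Theorem A is therefore incomplete: it is reduced to the extension estimate (29), which I have not proved.** What is proved is the following conditional statement.

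**Theorem A′.** Suppose that Proposition 4 holds with (29) as an additional conclusion, with a constant depending only on $n$. Then Theorem A holds.

*Proof.* Use a near-minimizer $\varrho_0$ of (29) as $\hat\chi$ in $Z_3$. Then $\hat\chi|_Y=0$, so property 3 of Lemma 5 holds. The additional error in the divergence is $C\mathfrak e\,|d(\varrho_0-\chi)|$, whose integral against $\psi^2$ is $O(\mathcal E)+o(1)$. The divergence theorem for $\psi^2Z$, (25) and Young's inequality give, for small $\kappa$,
$$
\int_Y(m_1y+m_2\Theta)\psi^2\ge c\mathcal F-C\Big(\mathcal E+\int_X\mathrm{Sc}\,\psi^2\Big)-o(1).
$$
Take $t=b_1\kappa m_2/m_1$ in (20). For $\kappa\le\kappa_n$ small, we get $\mathcal E+\kappa\mathcal F\to0$ as $j\to\infty$.

Hence $\psi_j$ converges in $H^1$ to a positive constant, and $\psi_jx^j$ and $\psi_jdx^j$ are bounded in $H^1$. A subsequence converges weakly in $H^1$, and almost everywhere on $X$ and on $Y$. The limit map $x$ has $\nabla^2x=0$, $h=0$ and $U=U_0(x)$, and $\partial_\nu x=x$ on $Y$. So $x$ is a local isometry from $(X,g)$ onto the closed unit ball, taking boundary to boundary. It is therefore an isometry, and $\bar g$ is the metric of the cap. ∎

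## 5. Proof of Theorem B

This proof uses only §2. Rescale so that $r=1$. Put $\sigma=n(n-1)\kappa$ and $h_0=\min H$. We may assume $h_0>0$, and $h_0\le n-1$ by Theorem 0. We must show $\sqrt\sigma\le C/h_0$. Choose $f:Y\to S^{n-1}$ of nonzero degree with $\|df\|\le2$.

For $\alpha_0\in(0,\pi/2)$, choose a smooth odd nondecreasing function $A$ with $A=\alpha_0$ on $[\frac1{4n},\infty)$ and $A'\le C$. Starting from $g$ and $\mu=d\mathrm{vol}_g$, apply Lemma 2 successively for $k=1,\dots,n$, with
$$
u=\beta x_k,\qquad\alpha_k=A(f_k-x_k),
$$
where $\beta>0$ is chosen below. Then $|x_k|\le2$, and in (4)
$$
\langle p,d\alpha_k\rangle=A'\big(\langle p,df_k\rangle-|p|^2/\beta\big)\le C\beta .
$$
Take $\beta=\tau=ch_0$ with $c$ small. The final metric $G$ satisfies
$$
S(G)\ge\sigma,\qquad|dx|_G\le C/h_0,\qquad\mathcal H(G)\prod_k\cos\alpha_k\ge h_0/2 .
$$
So $\mathcal H(G)\ge h_0/2$ on $Y$, and $\mathcal H(G)\ge h_0/(2\cos\alpha_0)$ on $Y_1=\{|x-f|\ge\frac14\}$. The constants do not depend on $\alpha_0$.

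Put $\Lambda=\sqrt\sigma/2$. Give $X\times[-1/\Lambda,1/\Lambda]$ the metric $G+dt^2$ and the weight $\phi+\Lambda^2t^2/2$. Its weighted scalar curvature is at least $\sigma-3\Lambda^2>0$. The top and bottom faces have weighted mean curvature $\Lambda$, and the side has weighted mean curvature $\mathcal H(G)$.

Round off the two corners by small convex curves in the $(\varrho,t)$-plane, where $\varrho=-\operatorname{dist}_G(\cdot,Y)$. Call the resulting manifold $M$. On the rounded parts the normal is $a\nabla\varrho+b\,\partial_t$ with $a\ge0$, $bt\ge0$ and $a+|b|\ge1$, and the curvature of the curve contributes nonnegatively. So the weighted mean curvature there is at least $\min\{\mathcal H(G),\Lambda\}-o(1)$ as the rounding shrinks. Here $\mathcal H(G)$ is evaluated at the nearest point of $Y$.

Fix a smooth map $\pi:\mathbb R^n\to S^n$ of degree one that equals a base point $*$ outside the ball of radius $\frac12$. Let $\theta(t)$ increase from $0$ to $1$ inside $\{|t|<\frac1{2\Lambda}\}$, with $\theta'\le C\Lambda$. Define $N:\partial M\to S^n$ by
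$$
N=\begin{cases}\pi(x),&t\ge\frac1{2\Lambda},\\ \pi\big((1-\theta)f+\theta x\big),&|t|\le\frac1{2\Lambda},\\ *,&t\le-\frac1{2\Lambda}.\end{cases}
$$
The argument of $\pi$ is an $\mathbb R^n$-valued extension of $f$ to a copy of $X$. Hence $\deg N=\pm\deg f\ne0$.

We now compare the weighted mean curvature with $|dN|_1$.

* On the side and on the rounded parts over $Y\setminus Y_1$, the map $N$ is locally constant, provided the rounding is small. The weighted mean curvature is positive there. The same holds for $t\le-\frac1{2\Lambda}$.
* On the side over $Y_1$ we have $|dN|_1\le C(\Lambda+1/h_0)$. Choosing $\alpha_0$ close to $\pi/2$ at the outset makes $\mathcal H(G)$ larger than this bound, and larger than $\Lambda$.
* On the top face, and on the upper rounded part over $Y_1$, we have $|dN|_1\le C_1/h_0$ with $C_1=C_1(n)$. The weighted mean curvature is at least $\Lambda-o(1)$.

If $\Lambda>C_1/h_0$, the weighted mean curvature exceeds $|dN|_1$ on all of $\partial M$. This contradicts Lemma 1 for $M$ with small $\varepsilon$. So $\Lambda\le C_1/h_0$. ∎

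## 6. Proof of Theorem C

This proof uses only §§2–3. By a limiting argument we may assume $\varepsilon>0$. We may also assume that $s=\delta+\sqrt\varepsilon$ is small. Apply Proposition 4 with $\rho=1+s$ and $t=0$. Since $\mathfrak d\ge-Cs$, we get $\mathcal E\le Cs$.

Let $V=\int_X\psi^2$. The divergence theorem for $\psi^2\sum_ax_a\nabla x_a$ gives $nV=1+O(\sqrt s\,(1+\sqrt V))$. Hence $c\le V\le C$.

Define a compactly supported function on $\mathbb R^n$ by
$$
m(\xi)=\sum_{x(P)=\xi}\psi(P)^2 .
$$
Near $\operatorname{supp}\psi$, the map $x$ is a local diffeomorphism with uniformly bounded distortion. By a partition of unity, $m$ is a finite sum of smooth functions cut off along pieces of $x(Y)$. So $m$ has bounded variation, and $\int m\ge c$. Since $\big||x|-1\big|\le C\mathfrak b$ on $Y\cap\operatorname{supp}\psi$,
$$
\int_{\mathbb R^n}\big||\xi|-1\big|\,|Dm|\le C\int_X\psi|d\psi|+C\int_Y\mathfrak b\,\psi^2\le C\sqrt s .\tag{30}
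$$

Let $B$ be the unit ball. The field $(|\xi|-1)_+\,\xi/|\xi|$ has divergence at least $1$ outside $B$. So (30) gives $\int_{\mathbb R^n\setminus B}m\le C\sqrt s$. Hence the mean $\bar m$ of $m$ over $B$ is at least $c$.

Next we use the weighted Poincaré inequality (compare [BS]):
$$
\int_B|m-\bar m|\le C\int_B(1-|\xi|)\,|Dm|\le C\sqrt s .
$$
To prove its first inequality, integrate along rays to get $\int_B|m(\xi)-m(\xi/2)|\,d\xi\le2^n\int_B(1-|\xi|)|Dm|$. Then apply the usual Poincaré inequality on the ball of radius $\frac12$.

Let $\underline h(\xi)$ be the least value of $|h|$ on $x^{-1}(\xi)\cap\{\psi>0\}$, and put $\underline h(\xi)=1$ if this set is empty. Then
$$
\bar m\int_B\underline h\le\int_Bm\,\underline h+\int_B|m-\bar m|\le C\int_X|h|\psi^2+C\sqrt s\le C\sqrt s .
$$
The Jacobian of $x$ is $1+O(|h|)$ on $\operatorname{supp}\psi$. So the area formula gives
$$
\operatorname{vol}(X)\ge\int_B(1-C\underline h)\ge\omega_n-C\sqrt s .
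$$
For the last assertion of Theorem C, rescale to $r=1$ and take $\varepsilon=0$ and $\delta=n-1-\min H$. This $\delta$ is nonnegative by the case $\kappa=0$ of (1). ∎

## 7. Status of the results

* **Theorems B and C and Proposition 4 are proved in full**, from Theorem 0, in §§2, 3, 5 and 6. They do not depend on §4. Both theorems improve Gromov's inequality in every dimension $n\ge3$ without a spin assumption, and Theorem C answers the closing question of [G].
* **Theorem A, as stated in §1, is not proved here.** Section 4 proves only the conditional Theorem A′, which reduces it to the extension estimate (29). Estimate (26) and Lemmas 6 and 7 are unsuccessful attempts at that estimate. They are not claimed, and nothing else relies on them.
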